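\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hv}{\widehat v}
\newcommand{\hV}{\widehat V}
\newcommand{\setcov}{\textsc{SetCover}}

\title{Set Covering in the Blink of an Eye:\\ The Optimal Ratio from a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

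\begin{abstract}
In \emph{prophet set cover}, $n$ elements are drawn independently from $n$ distributions and must be covered using a family of $m$ weighted sets. Gupta, Kehne and Levin (SODA '24) showed that one sample from each distribution suffices for a polynomial-time $O(\log mn)$-competitive universal algorithm.

We determine the optimal ratio, including its leading constant. From one sample per distribution and one call to any offline $\rho$-approximation, we build a universal map with ratio $(1+o(1))(\rho+\ln m/\ln\ln m)$. With an exact solver this is unconditionally optimal whenever it beats the trivial ratio $n$. With the greedy algorithm it becomes $(1+o(1))(\ln n+\ln m/\ln\ln m)$, and under a standard complexity assumption this sum is optimal in polynomial time. In particular, for $m=\mathrm{poly}(n)$ the prophet problem has the same approximation threshold $\ln n$ as the offline problem.

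Our method extends to covering integer programs with box constraints. For these we obtain ratio $O(\log n+\log m/\log\log m)$ from one sample per distribution, and ratio $O(\log mn)$ in random order. The latter answers an open question of Gupta, Kehne and Levin.
\end{abstract}

\section{Introduction}

An instance of \setcov{} consists of a universe $\mathcal U$, a family $\mathcal S$ of $m$ subsets with positive costs, and $n$ requested elements that must be covered as cheaply as possible. Offline, the greedy algorithm loses a factor $1+\ln n$ \cite{Chv79}, and the leading constant is optimal unless $\mathsf{P}=\mathsf{NP}$ \cite{DS14}.

A \emph{universal} algorithm has to decide before any request is known. It fixes a map sending each element to a set containing it, and then pays for the sets to which the requests are sent. Against worst-case requests the loss is polynomial \cite{JLNRS05}. Grandoni et al.\ \cite{GGLMSS13} showed that it drops to $O(\log(m|\mathcal U|))$ when the requests are i.i.d.\ from a known distribution.

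Gupta, Kehne and Levin \cite{GKL24} treated the much more demanding \emph{$1$-sample prophet} model. Here the requests $v_i\sim\cD_i$ are independent, the distributions are unknown, and the algorithm sees one independent sample from each. Their main theorem is a polynomial-time universal algorithm whose expected cost is $O(\log mn)$ times the expected optimum. The known obstacles are the offline hardness $\ln n$ and an information-theoretic bound of $\Omega(\log m/\log\log m)$ \cite{GGLMSS13}. This leaves open the right dependence on $m$, whether $n$ matters when computation is free, and how much an efficient algorithm must lose on top of the offline ratio.

In this work we answer all three questions, up to a factor $1+o(1)$.

\subsection{Our Results}

In the statements below, $o(1)$ tends to zero as $m\to\infty$, uniformly in the other parameters of the instance.

\begin{theorem}\label{thm:main}
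Given one call to a $\rho$-approximation algorithm for offline weighted \setcov, one can construct in polynomial time a universal map for $1$-sample prophet \setcov{} with competitive ratio
\[
(1+o(1))\Big(\rho+\frac{\ln m}{\ln\ln m}\Big).
\]
In particular, the ratio is $(1+o(1))(\ln n+\ln m/\ln\ln m)$ in polynomial time, and $(1+o(1))\ln m/\ln\ln m$ with unrestricted running time.
\end{theorem}

Neither bound can be improved, even with unit costs, full knowledge of the distributions, and the freedom to act online rather than universally.

\begin{theorem}\label{thm:lower}
Consider randomized online algorithms for unit-cost prophet \setcov{} with known distributions.
\begin{enumerate}
\item[(a)] Every algorithm has ratio at least $(1-o(1))\min\{n,\ln m/\ln\ln m\}$.
\item[(b)] Fix $\varepsilon>0$ and $\gamma\ge0$. Unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(s^{O(\log\log s)})$, no polynomial-time algorithm has ratio $(1-\varepsilon)(\ln n+\ln m/\ln\ln m)$ on all large instances, even along a sequence of parameters with $\ln m/\ln\ln m=(\gamma+o(1))\ln n$.
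\end{enumerate}
\end{theorem}

Sending each element to its cheapest set is $n$-competitive. So the optimal ratio is $(1\pm o(1))\min\{n,\ln m/\ln\ln m\}$ for every $n$, and one sample per distribution is asymptotically as good as knowing the distributions. Theorem~\ref{thm:main} also improves the guarantees in the $2$-stage prophet model and, for constant sampling rates, in the online-with-a-sample model (Section~\ref{sec:other}).

We next turn to \emph{covering integer programs with box constraints} (box CIPs):
\[
\min\ \ip{c}{z}\quad\text{subject to}\quad Az\ge b,\quad 0\le z\le u,\quad z\in\mathbb Z^m .
\]
All data are nonnegative, and the $n$ rows are the requests.

\begin{theorem}\label{thm:boxprophet}
There is a polynomial-time $O(\log n+\log m/\log\log m)$-competitive universal algorithm for $1$-sample prophet box CIPs.
\end{theorem}

Whether box CIPs admit an $O(\log mn)$-competitive algorithm in \emph{random order} was asked in \cite{GKL21} and again in \cite{GKL24}, where unit-cost set multicover was solved. We show that they do, and we find the exact order of the ratio for $m\ge n$.

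\begin{theorem}\label{thm:ro}
There is a polynomial-time $O(\log mn)$-competitive algorithm for random-order box CIPs. If $n\ge 2$ is known, the ratio improves to
\[
O\Big(\log n+\frac{\log m}{\log(2+\log m/\log n)}\Big).
\]
For $m\ge n$, every algorithm has ratio $\Omega\big(\min\{n,\ \log m/\log(2+\log m/\log n)\}\big)$, already for unit-cost \setcov.
\end{theorem}

The algorithm of \cite{GKL24} is a reduction that loses twice the ratio of a random-order algorithm. By Theorem~\ref{thm:ro}, no choice of random-order algorithm in that bound gives Theorem~\ref{thm:main}. For example, when $\log m=\log n\log\log n$, the random-order ratio is $\omega(\log n)$, whereas ours is $O(\log n)$.

\subsection{Techniques and Overview}

Our map for \setcov{} has three layers.
\begin{enumerate}
\item Buy an offline cover of the samples. A weighted form of Occam's razor \cite{BEHW87} shows that covering the missed requests one by one would cost $O(\log m)$ times as much as this cover. This is too large, but it is independent of $n$.
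\item Learn a cheap fractional solution $x$, and buy a random rounding of it. The learner reacts only to elements that $x$ covers to an extent at most $1/L$, and then multiplies weights by as much as $L$. Its mistakes therefore cost about $\opt\cdot\ln m/\ln L$ in total. Because of the first layer, the rounding may miss each other element with probability $1/\mathrm{polylog}(m)$, so it suffices to scale $x$ by $O(L\ln\ln m)$.
\item Send each remaining element to its cheapest set.
\end{enumerate}
We take $L=(\ln m)^{1-o(1)}$. The second layer then has lower-order cost, and the third pays for little more than the learner's mistakes. Two further points matter for the leading constant. We guess the optimum on a sparse, randomly shifted grid. We also use cross-validation, so that each request is served by a hypothesis that has not seen the sample from its own distribution. The request and its sample can then be exchanged in the analysis, as in \cite{GKL24}.

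For box CIPs the difficulty is to say what a mistake is, since cheap variables can be exhausted. We run the primal-dual algorithm for minimum knapsack \cite{CS15} on a single row, and stop it when $x$ satisfies a $1/L$ fraction of the current knapsack-cover inequality. The dual built so far is a valid inequality from which the learner can learn. The primal costs at most twice the dual, and it very likely completes a rounding of $x$ to a solution of the row. In random order it then suffices to round the hypothesis once in each dyadic block of time.

\subsection{Related Work}

The closest work is \cite{GKL24} and \cite{GGLMSS13}. For unit costs, a known i.i.d.\ distribution and $m>|\mathcal U|$, the latter also proves the refined bound $O(\log m/(\log\log m-\log\log|\mathcal U|))$. Theorem~\ref{thm:lower}(a) is a version of its lower bound with the constant tracked. Our random-order lower bound interpolates between the bounds $\Omega(\log n)$ and $\Omega(\log m/\log\log m)$ of \cite{GKL21}.

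Hebbar et al.\ \cite{HKLNP26} recently obtained ratio $O(\log(1/\alpha)\log m+\log n)$ for online set cover with an $\alpha$-sample, $\alpha\le 1/2$, settling a conjecture of \cite{GKL24}. They too use an independent rounding to thin out the backup cost left by a first solution. Their first solution comes from a random-order algorithm, and for constant $\alpha$ their ratio is $O(\log mn)$.

Our learner is a cost-weighted form of Winnow \cite{Lit88}, and its update is that of \textsc{LearnOrCover} \cite{GKL21} with a larger step. Training on a random prefix is a classical online-to-batch conversion \cite{HW95}. Gupta, Molinaro and Russo \cite{GMR25} recast \textsc{LearnOrCover} as online convex optimization, with applications that include CIPs without box constraints and unit-cost multicover. Knapsack-cover inequalities are due to Carr et al.\ \cite{CFLP00}. They were used for box CIPs offline in \cite{KY05} and in adversarial order in \cite{GN14}.

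\section{Preliminaries}\label{sec:prelim}

We have a finite set $J$ of \emph{items} with costs $c_j>0$; items of cost zero can be bought at the outset. For a vector $w$ and $F\subseteq J$, write $w(F)=\sum_{j\in F}w_j$. We assume $m\ge2$ and
\begin{equation}\label{eq:width}
\sum_{j:\,c_j\le B}c_j\le mB\qquad\text{for all }B>0 .
\end{equation}
This holds when $|J|=m$, and in particular for \setcov, where the items are the sets.

A \emph{request} $v$ is \emph{satisfied} by a nonempty, upward-closed family of subsets of $J$. Let $\aug(v\mid F)$ be the least cost of a set $P$ such that $F\cup P$ satisfies $v$. Let $\opt(V)$ be the least cost of satisfying all requests in $V$. To \emph{round $x$ at rate $T$} is to pick each item $j$ independently with probability $\min(1,Tx_j)$. The expected cost of this is at most $T\ip cx$. Running times count arithmetic operations on reals, including $\exp$ and $\ln$.

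\paragraph{Models.} In the $1$-sample prophet model, the samples $\hV=(\hv_1,\dots,\hv_n)$ and the requests $V=(v_1,\dots,v_n)$ are all independent, with $\hv_i,v_i\sim\cD_i$. We write $\overline\opt=\E\,\opt(V)=\E\,\opt(\hV)$. A universal algorithm uses $\hV$ and its own coins to assign a satisfying set of items to every possible request, and it pays for the union of the sets assigned to $V$. Its ratio is its expected cost divided by $\overline\opt$. In the random-order model, a fixed unknown list of requests arrives in uniformly random order. Each must be satisfied on arrival, and purchases are final.

\begin{definition}[Cuts]\label{def:cut}
Fix $L\ge e^2$. A \emph{cut against} $x\in[0,1]^J$ is a pair $(w,\Delta)$ with $\Delta>0$ such that
\[
\text{(i) } 0\le w\le c,\qquad \text{(ii) } \ip wx\le\Delta/L,\qquad \text{(iii) } w_j=0\text{ whenever }x_j>1/L .
\]
It is \emph{valid} for $Z\subseteq J$ if $w(Z)\ge\Delta$. A \emph{cut rule} is a deterministic procedure that, given $x$ and a request $v$, returns either nothing or a cut against $x$ valid for every $Z$ satisfying $v$. We write $\Delta(x,v)$ for the value $\Delta$ of this cut, or $0$ if there is none.
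\end{definition}

\section{Learning from Cuts}

Fix a cut rule with parameter $L$, and let $\Gamma>1$. Put
\[
\Lambda=\frac{\ln m}{\ln L-1}.
\]
Algorithm~\ref{alg:learn} maintains a hypothesis $x$ and a budget $B$. It buys nothing.

\begin{algorithm}[H]
\caption{\textsc{Learn}$(L,\Gamma)$}\label{alg:learn}
\begin{algorithmic}[1]
\State Draw $\xi$ uniformly from $[0,1)$, and let $\mathcal G=\{\Gamma^{h+\xi}:h\in\mathbb Z\}$. Set $B\gets0$, $M\gets0$, $x\gets0$.
\For{each request $v$ for which the rule returns a cut $(w,\Delta)$ against $x$}
\If{$M+\Delta\le\Lambda B$} \Comment{accept the cut}
\State $M\gets M+\Delta$, and $x_j\gets x_jL^{w_j/c_j}$ for all $j$.
\State If $\ip cx>B$, scale $x$ down so that $\ip cx=B$.
\Else \Comment{open a new epoch}
\State $B\gets$ the least point of $\mathcal G$ that is larger than $B$ and at least $\Delta$.
\State $M\gets0$, and $x_j\gets\one\{c_j\le B\}/m$ for all $j$.
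\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Mistake bound]\label{lem:learn}
Run \textsc{Learn} on a fixed sequence $v_1,\dots,v_n$ whose optimum is at most $\beta$. Let $x^t$ be the hypothesis after $t$ requests. Then $x^t\in[0,1]^J$ and $\ip c{x^t}\le\Gamma\beta$ for all $t$, and
\[
\E\sum_{t=1}^n\Delta(x^{t-1},v_t)\le\Big(1+\frac1{\ln\Gamma}\Big)(\Lambda+1)\,\beta .
\]
\end{lemma}

To pass from samples to fresh requests, we split the indices into $K\ge2$ random folds and train one hypothesis away from each fold.

\begin{algorithm}[H]
\caption{\textsc{CrossFit}$(L,\Gamma,K)$}\label{alg:cross}
\begin{algorithmic}[1]
\State Draw independent uniform labels $\tau_i\in[0,1)$, and put index $i$ in fold $k(i)=1+\lfloor K\tau_i\rfloor$.
\For{$k=1,\dots,K$}
\State Let $\sigma^k_i=(\tau_i-k/K)\bmod 1$ for all $i$, and draw $s_k$ uniformly from $[0,1-1/K)$.
\State Feed the samples $\hv_i$ with $\sigma^k_i<s_k$, in increasing order of $\sigma_i^k$, to a fresh \textsc{Learn}$(L,\Gamma)$.
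\State Let $x^{(k)}$ be its final hypothesis.
\EndFor
\State \Return $\bar x=\sum_kx^{(k)}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Cross-validation]\label{lem:cross}
We have $\ip c{\bar x}\le K\Gamma\,\opt(\hV)$ and
\[
\E\sum_{i=1}^n\Delta(x^{(k(i))},v_i)\le\frac K{K-1}\Big(1+\frac1{\ln\Gamma}\Big)(\Lambda+1)\,\overline\opt .
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:deferred}.

\section{Universal Prophet Algorithms}

In this section we prove Theorem~\ref{thm:main}. Let $\kappa(v)$ be the cost of the cheapest set containing the element $v$. A family $F\subseteq\mathcal S$ defines a universal map: send $v$ to a member of $F$ containing it if there is one, and to its cheapest set otherwise. This map costs at most $c(F)+\back(F)$, where
\[
\back(F)=\sum_{i=1}^n\kappa(v_i)\,\one\{F\text{ does not cover }v_i\}.
\]

We first observe that every cover of the samples generalizes, however it was found. The proof is in Appendix~\ref{sec:deferred}.

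\begin{lemma}[Weighted Occam bound]\label{lem:occam}
Let $F_0$ be a cover of $\hV$, chosen as a function of $\hV$ and independent coins. Then $\E\,\back(F_0)\le(\ln m+2)\,\E\,c(F_0)$.
\end{lemma}

Write $x(v)=\sum_{S\ni v}x_S$. Our cut rule returns nothing if $x(v)>1/L$. Otherwise it returns
\[
w_S=\kappa(v)\,\one\{v\in S\},\qquad\Delta=\kappa(v).
\]
Property (i) holds by the definition of $\kappa$, and (ii) and (iii) hold because $x(v)\le1/L$. The cut is valid for every family covering $v$. Set
\[
\ell=\ln\ln m,\qquad K=\lceil\ell\rceil,\qquad\Gamma=e^{\sqrt\ell},\qquad L=\frac{\ln m}{\Gamma\ell^4},\qquad T=3\ell L .
\]
We assume that $m$ exceeds a suitable absolute constant, so that $L\ge e^2$ and $K\ge 2$. For smaller $m$, Lemma~\ref{lem:occam} alone gives ratio $O(\rho)$.

\begin{algorithm}[H]
\caption{\textsc{UniversalSetCover}}\label{alg:main}
\begin{algorithmic}[1]
\State Let $F_0$ be the cover of $\hV$ found by the offline $\rho$-approximation.
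\State Let $\bar x$ be the output of \textsc{CrossFit}$(L,\Gamma,K)$ on $\hV$, and let $R$ be a rounding of $\bar x$ at rate $T$.
\State \Return the universal map of $F=F_0\cup R$.
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:main} follows by adding the two bounds below.

\begin{theorem}\label{thm:split}
Algorithm~\ref{alg:main} satisfies
\begin{align*}
\E\,c(F)&\le\Big(\rho+O\Big(\frac{\ln m}{\ell^2}\Big)\Big)\overline\opt,\\
\E\,\back(F)&\le\Big(\big(1+O(\ell^{-1/2})\big)\frac{\ln m}{\ell}+O\Big(\frac{\rho}{\ln^2m}\Big)\Big)\overline\opt .
\end{align*}
\end{theorem}

\begin{proof}
We have $\E\,c(F_0)\le\rho\,\overline\opt$. By Lemma~\ref{lem:cross}, $\E\,c(R)\le TK\Gamma\,\overline\opt$, and $TK\Gamma=O(\ln m/\ell^2)$. This proves the first bound.

For the second, condition on everything except the coins of the rounding, and fix $i$. If the rule returns a cut for $(x^{(k(i))},v_i)$, then $\kappa(v_i)=\Delta(x^{(k(i))},v_i)$. Otherwise $\bar x(v_i)\ge x^{(k(i))}(v_i)>1/L$, and $R$ misses $v_i$ with probability at most $e^{-T\bar x(v_i)}\le e^{-T/L}=(\ln m)^{-3}$. In both cases,
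\[
\kappa(v_i)\Pr[F\text{ misses }v_i]\le\Delta(x^{(k(i))},v_i)+\frac{\kappa(v_i)\,\one\{F_0\text{ misses }v_i\}}{\ln^3m}.
\]
Summing over $i$, taking expectations, and applying Lemmas~\ref{lem:cross} and~\ref{lem:occam}, we get
\[
\E\,\back(F)\le\Big(\frac K{K-1}\Big(1+\frac1{\sqrt\ell}\Big)(\Lambda+1)+\frac{(\ln m+2)\rho}{\ln^3m}\Big)\overline\opt .
\]
Finally, $\ln L=\ell-\sqrt\ell-4\ln\ell$, so $\Lambda+1=(1+O(\ell^{-1/2}))\ln m/\ell$.
\end{proof}

\subsection{Two-Stage and Online-With-a-Sample}\label{sec:other}

In the $2$-stage prophet model, sets bought after the requests begin to arrive cost $\lambda$ times their price, where $\lambda$ is a positive integer.

\begin{corollary}
With $\lambda$ samples per distribution, one can achieve $(1+o(1))(\rho+\ln m/\ln\ln m)$ times the expected cost of the best $2$-stage policy. Here $\rho$ is the offline ratio on $\lambda n$ elements.
\end{corollary}

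\begin{proof}
Run Algorithm~\ref{alg:main} on the instance in which each distribution is repeated $\lambda$ times, and buy $F$ in the first stage. The expected second-stage cost, markup included, is at most $\E\,\back(F)$ for the repeated instance. As in boosted sampling \cite{GPRS04}, the first stage of any policy, together with its responses to $\lambda$ independent runs, covers the repeated instance. So $\overline\opt$ for that instance is at most the expected cost of the policy.
\end{proof}

\begin{corollary}
Suppose that each element of an adversarial input is shown in advance independently with probability $\alpha\ge1/\ln m$. Then there is a universal algorithm with ratio $(1+o(1))\big(\rho+\ln m/(\alpha\ln\ln m)\big)$.
\end{corollary}

\begin{proof}
Let $\cD_i$ yield the $i$th input element with probability $\alpha$, and otherwise a null request that needs no set. Null requests have $\kappa=0$ and give no cut, so the algorithm ignores them and the proofs are unchanged. The elements shown form a sample $\hV$, and $\overline\opt$ is at most the optimum of the input. The expected backup cost on the whole input is at most $\E\,\back(F)/\alpha$. Now apply Theorem~\ref{thm:split}.
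\end{proof}

\section{Covering with Box Constraints}

We first pass to $0/1$ variables. Let $h=\lfloor\log_2(u_j+1)\rfloor$. Replace $z_j$ by items representing $1,2,4,\dots,2^{h-1}$ and $u_j-2^h+1$ units of $z_j$, omitting the last if it is zero, and scale costs and coefficients accordingly. The subset sums are exactly $0,\dots,u_j$, so the problem is unchanged, and its size stays polynomial. The items of one variable that cost at most $B$ have total cost at most $3B$. Hence \eqref{eq:width} holds after replacing $m$ by $3m$, which affects only constants.

A request is now a row $v=(a,b)$ with $a\ge0$ and $a(J)\ge b$. It is satisfied by $F$ when $a(F)\ge b$. Fix a rate $T\ge2L$. Our cut rule is Algorithm~\ref{alg:kc}.

\begin{algorithm}[H]
\caption{\textsc{RoundOrCut}$(x,(a,b))$}\label{alg:kc}
\begin{algorithmic}[1]
\State $H\gets\{j:x_j\ge1/T\}$, $P\gets\emptyset$, $w\gets0$, $\Delta\gets0$.
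\Loop
\State $d\gets b-a(H\cup P)$. If $d\le0$, exit the loop.
\State $\bar a_j\gets\min(a_j,d)\,\one\{j\notin H\cup P\}$ for all $j$. If $\ip{\bar a}x\ge d/L$, exit the loop.
\State $y\gets\min\{(c_j-w_j)/\bar a_j:\bar a_j>0\}$, and add one minimizer to $P$.
\State $w\gets w+y\bar a$ and $\Delta\gets\Delta+yd$.
\EndLoop
\State \Return the set $P(x,v)=P$ and, if $\Delta>0$, the cut $(w,\Delta)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Round or cut]\label{lem:kc}
Algorithm~\ref{alg:kc} is a polynomial-time cut rule, and $c(P(x,v))\le2\Delta(x,v)$. If $R$ contains each item $j$ independently with probability at least $\min(1,Tx_j)$, then $R\cup P(x,v)$ satisfies $v$ with probability at least $1-e^{-T/(8L)}$.

Moreover, for any $F$ one can find in polynomial time a set $\textsc{Backup}(v\mid F)$, of cost at most $2\,\aug(v\mid F)$, whose union with $F$ satisfies $v$.
\end{lemma}

We prove the lemma in Appendix~\ref{sec:deferred}, and now derive both upper bounds from it.

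\subsection{The Prophet Model}

\begin{proof}[Proof of Theorem~\ref{thm:boxprophet}]
Run \textsc{CrossFit} twice on $\hV$, with $K=2$ and $\Gamma=e$, using the parameters
\[
L_1=e^2,\quad T_1=8L_1\ln(2n)\qquad\text{and}\qquad L_2=e^2+\sqrt{\ln m},\quad T_2=8L_2\ln(2+\ln m).
\]
Round the two outputs independently, at rates $T_1$ and $T_2$, to get $R_1$ and $R_2$. Let $F=R_1\cup R_2$, and assign $F\cup\textsc{Backup}(v\mid F)$ to each request $v$. By Lemma~\ref{lem:cross},
\[
\E\,c(F)=O(T_1+T_2)\,\overline\opt=O(\log n+\log m/\log\log m)\,\overline\opt .
\]

For $h\in\{1,2\}$, let $P_{h,i}$ and $\Delta_{h,i}$ be the set and the cut value for $v_i$ and the hypothesis of its fold in run $h$. Condition on everything except the coins of the two roundings. If $R_h\cup P_{h,i}$ satisfies $v_i$, then $\aug(v_i\mid F)\le2\Delta_{h,i}$. By Lemma~\ref{lem:kc} this fails with probability at most $1/(2n)$ for $h=1$ and, independently, at most $1/(2+\ln m)$ for $h=2$. In any case $\aug(v_i\mid F)\le\opt(V)$. Hence
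\[
\E[\aug(v_i\mid F)]\le2\Delta_{2,i}+\frac1{2+\ln m}\Big(2\Delta_{1,i}+\frac{\opt(V)}{2n}\Big).
\]
By Lemma~\ref{lem:cross}, $\E\sum_i\Delta_{1,i}=O(\log m)\,\overline\opt$ and $\E\sum_i\Delta_{2,i}=O(\log m/\log\log m)\,\overline\opt$. So the backups cost $O(\log m/\log\log m)\,\overline\opt$ in expectation.
\end{proof}

\subsection{Random Order}

Let $T=12L$, so that the failure probability in Lemma~\ref{lem:kc} is at most $e^{-3/2}<1/4$.

\begin{algorithm}[H]
\caption{\textsc{RandomOrderBoxCIP}$(L)$}\label{alg:ro}
\begin{algorithmic}[1]
\State $F\gets\emptyset$. For $j=0,1,\dots$, let $s_j$ be uniform in $I_j=\{2^j,\dots,2^{j+1}-1\}$, drawn when needed.
\For{$t=1,2,\dots$}
\State Receive $v_t$, and add $\textsc{Backup}(v_t\mid F)$ to $F$.
\State Feed $v_t$ to \textsc{Learn}$(L,e)$, obtaining $x^t$.
\State If $t=s_j$ for some $j$, add to $F$ a fresh rounding $R_j$ of $x^t$ at rate $T$.
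\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:ro}]
Let $\beta$ be the optimum. There are at most $1+\log_2n$ roundings, and by Lemma~\ref{lem:learn} each has expected cost at most $eT\beta$.

It remains to bound the backups. For $s<n$ let $\delta_s=\E\,\Delta(x^s,v_{s+1})$, and let $M_j=\sum_{s\in I_j,\,s<n}\delta_s$. Lemma~\ref{lem:learn} gives $\sum_jM_j\le2(\Lambda+1)\beta$. The hypothesis $x^s$ depends only on $\xi$ and the first $s$ requests. Since the order is uniform, $\E\,\Delta(x^s,v_t)=\delta_s$ for every $t>s$.

Fix $t\le n$ with $2^{k+1}\le t<2^{k+2}$, where $k\ge0$. Let $F_t$ be the solution when $v_t$ arrives; it contains $R_0,\dots,R_k$. Say that $j\le k$ \emph{succeeds} if $R_j\cup P(x^{s_j},v_t)$ satisfies $v_t$. In that case $\aug(v_t\mid F_t)\le2\Delta(x^{s_j},v_t)$. Given the order, $\xi$ and the times $s_j$, these events are independent, and each has probability at least $3/4$. So $j$ is the largest successful index with conditional probability at most $4^{j-k}$, and no index succeeds with conditional probability at most $4^{-k-1}$. As $\E\,\Delta(x^{s_j},v_t)=2^{-j}M_j$, we obtain
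\[
\E\,\aug(v_t\mid F_t)\le\sum_{j=0}^k4^{j-k}\cdot2\cdot2^{-j}M_j+4^{-k-1}\beta .
\]
There are at most $2^{k+1}$ such values of $t$, and the first request contributes at most $\beta$. Therefore
\[
\sum_t\E\,\aug(v_t\mid F_t)\le\beta+\sum_{k\ge0}\Big(4\sum_{j\le k}2^{j-k}M_j+2^{-k-1}\beta\Big)\le8\sum_jM_j+2\beta .
\]
The ratio is thus $O(L\log(2n)+\log m/\log L)$. The choice $L=e^2$ gives $O(\log mn)$. If $n$ is known, let $\theta=\ln m/\ln n$ and take $L=e^2+\sqrt\theta$. The refined bound follows because $\sqrt\theta=O(1+\theta/\log(2+\theta))$.
\end{proof}

The lower bounds of Theorems~\ref{thm:lower} and~\ref{thm:ro} are proved in Appendix~\ref{sec:lower}.

\section{Conclusion}

For prophet set cover, computation and uncertainty contribute additively to the competitive ratio: the first costs the offline factor, and the second costs $\ln m/\ln\ln m$. For box CIPs our prophet bound is tight only up to a constant factor, and only for polynomial-time algorithms. We do not know whether its $\log n$ term can be replaced by the ratio of an arbitrary offline algorithm. The missing ingredient is an analogue of Lemma~\ref{lem:occam} for knapsack rows.

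\appendix

\section{Deferred Proofs}\label{sec:deferred}

\subsection{The Learner}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Let $Z$ be an optimal solution. We may assume $\beta=c(Z)$. Every cut is valid for $Z$, so $\Delta\le w(Z)\le\beta$ by (i). If $\beta=0$ there are no cuts and $x$ stays $0$, so assume $\beta>0$.

We always have $\ip cx\le B$, by \eqref{eq:width} and the scaling step. We also have $x\le1$: by (iii) an update raises only coordinates that are at most $1/L$, and by (i) it raises them by a factor of at most $L$.

Consider an epoch with $B\ge\beta$, and let
\[
\Phi=\sum_{j\in Z}c_j\ln(1/x_j)\ge0 .
\]
Each $j\in Z$ has $c_j\le B$, so $\Phi=\beta\ln m$ at the start of the epoch. The multiplicative update for a cut $(w,\Delta)$ lowers $\Phi$ by $w(Z)\ln L\ge\Delta\ln L$. Since $L^p-1\le(L-1)p$ for $p\in[0,1]$, it raises $\ip cx$ by at most $(L-1)\ip wx\le\Delta$. The scaling step therefore divides $x$ by at most $1+\Delta/B$, and raises $\Phi$ by at most $\beta\Delta/B\le\Delta$. In all, $\Phi$ drops by at least $\Delta(\ln L-1)$.

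Hence the cuts accepted in this epoch have total value at most $\Lambda\beta$. Applying the update hypothetically to the next cut shows that $M+\Delta\le\Lambda\beta\le\Lambda B$ for that cut too. So this epoch never ends.

It follows that new epochs are opened only when $B<\beta$. As $\Delta\le\beta$, the budget never passes the least point of $\mathcal G$ that is at least $\beta$. This gives $\ip cx\le\Gamma\beta$.

Charge each epoch for the cut that opened it and for the cuts it accepted. An epoch with budget $B$ is charged at most $(\Lambda+1)\min(B,\beta)$. Thus the total value of all cuts is at most
\[
(\Lambda+1)\Big(\beta+\sum_{B\in\mathcal G,\,B<\beta}B\Big).
\]
Over the choice of $\xi$, the inner sum has expectation $\int_{-\infty}^{\log_\Gamma\beta}\Gamma^p\,dp=\beta/\ln\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Each copy of \textsc{Learn} sees a subset of $\hV$, so the cost bound follows from Lemma~\ref{lem:learn}.

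For $s\in[0,1]$, let $X_i(s)$ be the hypothesis of \textsc{Learn} after it is fed the samples $\hv_j$ with $j\ne i$ and $\tau_j<s$, in increasing order of $\tau_j$. It is independent of $\hv_i$, $v_i$ and $\tau_i$. We may therefore define
\[
g_i(s)=\E\,\Delta(X_i(s),v_i)=\E\,\Delta(X_i(s),\hv_i).
\]
Imagine feeding all of $\hV$ to \textsc{Learn} in increasing order of the labels. Then $\hv_i$ meets the hypothesis $X_i(\tau_i)$, and Lemma~\ref{lem:learn} gives
\begin{equation}\label{eq:full}
\sum_i\int_0^1g_i(s)\,ds\le\Big(1+\frac1{\ln\Gamma}\Big)(\Lambda+1)\,\overline\opt .
\end{equation}
Now condition on $\tau_i$, and let $k=k(i)$. We have $\sigma_i^k\ge1-1/K>s_k$, so $\hv_i$ is not used to train $x^{(k)}$. The labels $\sigma_j^k$ for $j\ne i$ are independent and uniform. Given $s_k=s$, the hypothesis $x^{(k)}$ is thus distributed as $X_i(s)$ and is independent of $v_i$. Hence
\[
\E\,\Delta(x^{(k(i))},v_i)=\frac K{K-1}\int_0^{1-1/K}g_i(s)\,ds .
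\]
Sum over $i$, and use $g_i\ge0$ and \eqref{eq:full}.
\end{proof}

\subsection{Set Cover}

\begin{proof}[Proof of Lemma~\ref{lem:occam}]
Fix $t>0$. Call an element \emph{heavy} if $\kappa(v)>t$, and let $G_t=\{S\in F_0:c_S>t\}$. A heavy element is covered by $F_0$ if and only if it is covered by $G_t$. For a fixed family $G\subseteq\mathcal S$, let
\[
p_i(G)=\Pr[v_i\text{ is heavy and not covered by }G],\qquad\mu(G)=\sum_ip_i(G).
\]
By independence, $G$ covers all heavy samples with probability $\prod_i(1-p_i(G))\le e^{-\mu(G)}$. Since $G_t$ does cover them,
\[
\E\big[m^{-|G_t|}e^{\mu(G_t)}\big]\le\sum_{G\subseteq\mathcal S}m^{-|G|}=(1+1/m)^m\le e .
\]
Jensen's inequality gives $\E\,\mu(G_t)\le\E|G_t|\ln m+1$. Also $\mu(G_t)\le\mu(\emptyset)$, so the additive $1$ can be replaced by $\min(1,\mu(\emptyset))$. The family $G_t$ is nonempty whenever some sample is heavy, and so
\[
\E|G_t|\ge1-e^{-\mu(\emptyset)}\ge\tfrac12\min(1,\mu(\emptyset)).
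\]
We conclude that $\E\,\mu(G_t)\le(\ln m+2)\,\E|G_t|$. Now integrate over $t\in(0,\infty)$. The left side becomes $\E\,\back(F_0)$, because $F_0$ is independent of $V$. On the right, $\int_0^\infty|G_t|\,dt=c(F_0)$.
\end{proof}

\subsection{Box Constraints}

\begin{proof}[Proof of Lemma~\ref{lem:kc}]
If $d>0$, then some $\bar a_j$ is positive, because $a(J)\ge b$. Each full iteration adds an item to $P$, so the procedure runs in polynomial time.

\emph{The cut.} The choice of $y$ maintains $0\le w\le c$. Each full iteration has $\ip{\bar a}x<d/L$, so $\ip wx\le\Delta/L$. The vector $w$ vanishes on $H$, which contains every $j$ with $x_j>1/L$. If $Z$ satisfies $v$, then $a(Z\setminus(H\cup P))\ge d$ in each iteration. Truncating coefficients at $d$ preserves this inequality, so $\bar a(Z)\ge d$. Summing with the weights $y$ gives $w(Z)\ge\Delta$.

\emph{The cost of $P$.} This is the argument of \cite{CS15}. Let the full iterations have multipliers $y_1,\dots,y_r$, residual demands $d_1,\dots,d_r>0$, and chosen items $j_1,\dots,j_r$. Each chosen item ends with $w_j=c_j$, and $\sum_{h=g}^{r-1}a_{j_h}=d_g-d_r$. Therefore
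\[
c(P)=\sum_{g=1}^ry_g\sum_{h=g}^r\min(a_{j_h},d_g)\le\sum_{g=1}^ry_g\big((d_g-d_r)+d_g\big)\le2\Delta .
\]

\emph{The rounding.} The set $R$ always contains $H$. If the loop ended with $d\le0$, we are done. Otherwise consider the final $\bar a$ and $d$, and let $Y=\bar a(R)/d$. This is a sum of independent $[0,1]$-valued variables. Items outside $H$ have $Tx_j<1$, so $\E Y\ge T\ip{\bar a}x/d\ge T/L\ge2$. The Chernoff bound gives
\[
\Pr[Y<1]\le\Pr[Y\le\E Y/2]\le e^{-T/(8L)} .
\]
When $Y\ge1$, the set $R\cup P$ satisfies $v$.

\emph{The backup.} Run the loop with $H=F$ and $x=0$. It ends only when $F\cup P$ satisfies $v$. For every $Z$ satisfying $v$ we have $c(P)\le2\Delta\le2w(Z)\le2c(Z\setminus F)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All sets in this section have unit cost. Instances can be padded with empty sets, and with requests that lie in every nonempty set. All three constructions use the following lemma.

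\begin{lemma}\label{lem:guess}
Let $\mathcal C$ be a class of sets, each carrying a label $f\in[q]^k$. An online algorithm receives $k$ special requests, possibly among others. The $i$th is covered exactly by the members of $\mathcal C$ with $f(i)=y_i$, where $y_i$ is uniform in $[q]$ given everything that happened before it arrives. Let $N_0$ be the number of members of $\mathcal C$ owned at a fixed moment before the first special request, and $N$ the number owned after the last is served. Then
\[
\E N\ge(1-k/q)(\E N_0+k).
\]
\end{lemma}

\begin{proof}
Call a special request \emph{lucky} if, when it arrives, it is already covered and fewer than $N_0+k$ members of $\mathcal C$ are owned. This has probability at most $(\E N_0+k)/q$. If $N<N_0+k$, then each special request that is not lucky forced a purchase. So in all cases $N\ge N_0+k-\#\{\text{lucky requests}\}$. Take expectations.
\end{proof}

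\subsection{The Prophet Model}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $q=\lfloor\ln m\rfloor$ and $k=\min\{n,\lfloor\ln m/\ln\ln m\rfloor\}$, so that $q^k\le m$ and $k/q=o(1)$. The universe is $[k]\times[q]$, and the sets are the graphs of the functions $f\in[q]^k$. Let $\cD_i$ be uniform on $\{i\}\times[q]$. The optimum is always $1$. By Lemma~\ref{lem:guess} with $N_0=0$, any algorithm buys at least $(1-o(1))k$ sets in expectation.

(b) We use the theorem of Dinur and Steurer \cite{DS14}: for every $\eta>0$, it is NP-hard to approximate \setcov{} within $(1-\eta)\ln s$, where $s$ is the size of the instance. Take such an instance $(U_0,\mathcal S_0)$; it has at most $s$ elements and at most $s$ sets. For $\gamma=0$, present it with point-mass distributions, padded to $m=n=s$. The last paragraph of this proof then applies directly.

For $\gamma>0$, let $K\le s$ be its optimum; the reduction tries every value. Put $k=\lceil\gamma\ln s\rceil$ and $q=\lceil k\ln k\rceil$. The new universe is $U_0\cup([K]\times[k]\times[q])$. For each $S\in\mathcal S_0$, $g\in[K]$ and $f\in[q]^k$, there is a set
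\[
S\cup\{(g,i,f(i)):i\in[k]\},
\]
which we say has type $g$. In a first phase, the elements of $U_0$ are requested deterministically. In a second phase, for each $(g,i)$, a uniform element of $\{g\}\times\{i\}\times[q]$ is requested. The optimum is at most $K$: pair the $K$ sets of an optimal cover of $U_0$ with the $K$ types. Pad to $n=s(k+1)$ and $m=s^2q^k=s^{O(\log\log s)}$. Then
\[
\ln n=(1+o(1))\ln s,\qquad\ln m/\ln\ln m=(1+o(1))k .
\]
Let $N_0$ be the number of sets bought by the end of the first phase, and $N$ the total number. Applying Lemma~\ref{lem:guess} to each type and summing, we get $\E N\ge(1-o(1))(\E N_0+Kk)$. An algorithm with the stated ratio has $\E N\le(1-\varepsilon+o(1))(\ln s+k)K$. For large $s$ it follows that
\[
\E N_0\le(1-\varepsilon/2)K\ln s .
\]

The sets bought in the first phase yield a cover of $U_0$. By Markov's inequality, its size is at most $(1-\varepsilon/4)\ln s$ times the optimum with probability $\Omega(\varepsilon)$. Repeating and keeping the smallest cover gives a bounded-error $(1-\varepsilon/4)\ln s$-approximation in time $s^{O(\log\log s)}$.
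\end{proof}

\subsection{Random Order}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ro}]
Fix integers $k,r\ge1$, and let $q=2k$ and $W=2k^2+1$. There is one set for each function $f:[r]\times\{0,\dots,k\}\to[q]$. We call the first argument the \emph{level}. Choose a hidden function $f^*$ uniformly at random. For $l\in[r]$ and $i\in[k]$, the element $e_{l,i}$ lies in exactly those $f$ that agree with $f^*$ on all levels below $l$ and at $(l,i)$. The input has $W^{r-l}$ copies of $e_{l,i}$. There are at most $W^r$ requests, and the optimum is $1$.

Call level $l$ \emph{clean} if every $e_{l,i}$ appears before any element of a higher level. For a given $i$ this fails with probability at most $k\sum_{l'>l}W^{l-l'}\le1/(2k)$. So each level is clean with probability at least $1/2$.

Fix the arrival order of the indices, which is independent of $f^*$. For a clean level $l$, let $t_l$ be the first time by which all the $e_{l,i}$ have appeared. Let $N_l$ count the sets bought by the end of round $t_l$ that agree with $f^*$ on all levels below $l$. Conditioning on those levels of $f^*$, Lemma~\ref{lem:guess} gives $\E N_l\ge k/2$.

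Consider a set bought in round $t$, and let $l_0<l_1<\cdots$ be the clean levels with $t_l\ge t$. To count towards $N_{l_j}$, the set must agree with $f^*$ at $(l_0,0),\dots,(l_{j-1},0)$. No element of level above $l_0$ has appeared by time $t$, so these values are independent and uniform given the history. The set therefore counts towards at most $\sum_{j\ge0}q^{-j}\le2$ levels in expectation. Averaging over the order, the algorithm buys at least $\frac12\cdot\frac k2\cdot\frac r2=rk/8$ sets in expectation. The same then holds for some fixed $f^*$.

Now let $\theta=\ln m/\ln n\ge1$. We may assume $n\ge81$. If $\theta\le n^{1/8}$, take $k=\lfloor\theta\rfloor$ and $r=\lfloor\ln n/(2\ln W)\rfloor\ge1$. Then $W^r\le n$ and $q^{r(k+1)}\le n^{(k+1)/2}\le m$, and $rk=\Omega(\log m/\log(2+\theta))$. If $\theta>n^{1/8}$, then $\log(2+\theta)=\Theta(\log\log m)$. In this case we use the instance of Theorem~\ref{thm:lower}(a), whose analysis holds for any arrival order independent of the requested values.
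\end{proof}

{\footnotesize
\begin{thebibliography}{GGLMSS13}

\bibitem[BEHW87]{BEHW87} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Occam's razor. \emph{Information Processing Letters}, 1987.

\bibitem[CFLP00]{CFLP00} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem[Chv79]{Chv79} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Mathematics of Operations Research}, 1979.

\bibitem[CS15]{CS15} T.~Carnes and D.~B. Shmoys. Primal-dual schema for capacitated covering problems. \emph{Mathematical Programming}, 2015.

\bibitem[DS14]{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014. arXiv:1305.1979.

\bibitem[GGLMSS13]{GGLMSS13} F.~Grandoni, A.~Gupta, S.~Leonardi, P.~Miettinen, P.~Sankowski, and M.~Singh. Set covering with our eyes closed. \emph{SIAM Journal on Computing}, 2013.

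\bibitem[GKL21]{GKL21} A.~Gupta, G.~Kehne, and R.~Levin. Random order online set cover is as easy as offline. In \emph{FOCS}, 2021. arXiv:2111.06842.

\bibitem[GKL24]{GKL24} A.~Gupta, G.~Kehne, and R.~Levin. Set covering with our eyes wide shut. In \emph{SODA}, 2024. arXiv:2304.02063.

\bibitem[GMR25]{GMR25} A.~Gupta, M.~Molinaro, and M.~Russo. A learning perspective on random-order covering problems. arXiv:2511.07283, 2025.

\bibitem[GN14]{GN14} A.~Gupta and V.~Nagarajan. Approximating sparse covering integer programs online. \emph{Mathematics of Operations Research}, 2014. arXiv:1205.0175.

\bibitem[GPRS04]{GPRS04} A.~Gupta, M.~P\'al, R.~Ravi, and A.~Sinha. Boosted sampling: approximation algorithms for stochastic optimization. In \emph{STOC}, 2004.

\bibitem[HKLNP26]{HKLNP26} A.~Hebbar, R.~Kumar, R.~Levin, J.~Naor, and D.~Panigrahi. Online algorithms with a sample: tight bounds and adversarial robustness. arXiv:2609.21889, 2026.

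\bibitem[HW95]{HW95} D.~P. Helmbold and M.~K. Warmuth. On weak learning. \emph{Journal of Computer and System Sciences}, 1995.

\bibitem[JLNRS05]{JLNRS05} L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. In \emph{STOC}, 2005.

\bibitem[KY05]{KY05} S.~G. Kolliopoulos and N.~E. Young. Approximation algorithms for covering/packing integer programs. \emph{Journal of Computer and System Sciences}, 2005.

\bibitem[Lit88]{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 1988.

\end{thebibliography}
}
\end{document}
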